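\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathcal{P}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\DeclareMathOperator{\ex}{ex}

\title{Generalized Planar Tur\'an Numbers of Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized planar Tur\'an problem asks how many copies of a given graph a planar graph can contain when certain subgraphs are forbidden. Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora found the order of magnitude of this number for every tree, when the even cycles of length at most $2\ell$ are forbidden. We prove their theorem, for all $\ell\ge1$ and with explicit constants, by one short induction. The upper bound uses only that a planar graph has linearly many edges and no $K_{3,3}$ minor.
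\end{abstract}

\section{Introduction}

For graphs $H$ and $F$, the generalized Tur\'an number $\ex(n,H,F)$, studied systematically by Alon and Shikhelman~\cite{AS}, is the largest number of copies of $H$ in an $F$-free graph on $n$ vertices. Its planar analogue $\ex_{\p}(n,H,\mathcal{F})$ is the same maximum taken over planar graphs having no subgraph in the family $\mathcal{F}$. The case $\mathcal{F}=\emptyset$ goes back to Hakimi and Schmeichel~\cite{HS}, and the case $H=K_2$ was studied by Dowden~\cite{Dowden}.

Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora~\cite{GPSTZ} introduced the general function. Their main theorem gives the order of magnitude of $\ex_{\p}(n,T,\{C_4,C_6,\dots,C_{2\ell}\})$ for every tree $T$. They first settle the case of paths with the help of a theorem of Lam and Verstra\"ete~\cite{LV}. They then split $V(T)$ into five classes in order to find a path forest with the same exponent as $T$. The vertices of degree at least three are located by a further lemma, on triples of internally disjoint paths in a plane graph.

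The theorem has since been extended in several directions. For $\ell=1$, where no cycle is forbidden, Huynh, Joret and Wood~\cite{HJW} found the exponent for every graph and every surface. Huynh and Wood~\cite{HW} counted forests in many sparse classes. Their argument gives a short proof of the case $\ell=1$ from K\H{o}nig's edge cover theorem, a lemma of Eppstein~\cite{Eppstein} on coherent families of embeddings and the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}. Liu~\cite{Liu}, by a much longer argument, described the exponent for every graph in every hereditary class of bounded expansion, a setting which covers all $\ell$.

In this paper we prove the theorem of~\cite{GPSTZ} for all $\ell$ without using any of these results. We embed $T$ step by step. At each step either we place an edge, in $O(n)$ ways, and the exponent of the remaining part drops, or we place a vertex, in $O(1)$ ways.

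\section{Notation and Results}

All graphs are finite and simple, and $e(G)$ is the number of edges of $G$. Throughout, $\ell\ge1$ is an integer and $T$ is a tree with at least two vertices. (The one-vertex tree has exactly $n$ copies in every $n$-vertex graph.) We write $d(v)$ for the degree of $v$ in $T$, and $T[U]$ for the subgraph induced by $U\subseteq V(T)$. An \emph{embedding} of $T$ in $G$ is an injection $V(T)\to V(G)$ which sends edges to edges.

\begin{definition}
A \emph{piece} of $T$ is either a set consisting of one leaf, or the vertex set of a path on $\ell$ vertices all of which have degree two in $T$. Two pieces are \emph{separated} if they are disjoint and no edge joins them. For $U\subseteq V(T)$, let $b(U)$ be the largest number of pairwise separated pieces of $T$ contained in $U$. Put $\beta_\ell(T)=b(V(T))$.
\end{definition}

Pieces are pairwise separated exactly when they are the components of an induced subgraph, so $\beta_\ell(T)$ is the parameter defined in~\cite{GPSTZ}. We prove the theorem in the following explicit form.

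\begin{theorem}\label{main}
Let $T$ be a tree on $t\ge2$ vertices and let $\ell\ge1$. For all $n\ge t$,
\[
\floor{n/t}^{\beta_\ell(T)}\le \ex_{\p}(n,T,\{C_4,C_6,\dots,C_{2\ell}\})\le 2^t(t!)^2(6n)^{\beta_\ell(T)}.
\]
In particular, $\ex_{\p}(n,T,\{C_4,C_6,\dots,C_{2\ell}\})=\Theta(n^{\beta_\ell(T)})$.
\end{theorem}

For $\ell=1$ the forbidden family is empty, and we recover $\ex_{\p}(n,T,\emptyset)=\Theta(n^{\beta_1(T)})$, which has a separate proof in~\cite{GPSTZ}.

We end this section with the origins of the ideas. The construction for the lower bound is that of~\cite{GPSTZ}. The closest relative of our upper bound is the proof of Huynh and Wood~\cite{HW}. They also fix the images of a few edges and then, building on Eppstein~\cite{Eppstein}, obtain a complete bipartite minor from disjoint images of a subtree. The choice of a deepest piece in Case~1 below comes from the standard greedy proof that packing and covering numbers agree for subtrees of a tree. Helly-type theorems have also been applied to generalized Tur\'an numbers of trees by English and Spiro~\cite{ES}. The use of a maximal disjoint family in Case~2 comes from the proof of the sunflower lemma~\cite{ER}.

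The simplification lies in running these two steps directly on partial embeddings. The first takes the place of the partition of $V(T)$ and the auxiliary forest in~\cite{GPSTZ}, and of K\H{o}nig's theorem in~\cite{HW}. The second takes the place of both the lemma on three paths and the Lam--Verstra\"ete theorem in~\cite{GPSTZ}, and of both the coherence and sunflower lemmas in~\cite{HW}.

\section{The Number of Trees in Planar Graphs without Short Even Cycles}

This section contains the proof of Theorem~\ref{main}, beginning with the lower bound. Fix $\beta_\ell(T)$ pairwise separated pieces and put $m=\floor{n/t}$. Replace each of these pieces by $m$ disjoint copies, attached to the rest of $T$ in the same way as the original. Since the pieces are separated, their neighbors are not replaced. The new graph can be obtained from a tree by replacing some edges with $m$ internally disjoint paths of length $\ell+1$. Hence it is planar and each of its cycles has length $2\ell+2$. It has at most $mt\le n$ vertices, and we add isolated vertices to reach $n$. Selecting one copy of each piece gives $m^{\beta_\ell(T)}$ distinct copies of $T$.

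For the upper bound we count the ways of completing a partial embedding. Put $c_u=2^u(u!)^2$, so that $c_0=1$ and $c_u=2u^2c_{u-1}$ for $u\ge1$.

\begin{lemma}\label{extend}
Let $G$ be an $n$-vertex planar graph with no even cycle of length at most $2\ell$, and let $U\subseteq V(T)$ have size $u$. Then every map $f\colon V(T)\setminus U\to V(G)$ extends to at most $c_u(6n)^{b(U)}$ embeddings of $T$ in $G$.
\end{lemma}

\begin{proof}
Call these embeddings the \emph{extensions} of $f$. We use induction on $u$. For $u=0$ there is at most one extension, so let $u\ge1$.

\medskip
\textbf{Case 1:} \emph{The set $U$ contains a piece.}
Root $T$ at any vertex, and call the vertex of a piece nearest to the root its \emph{top}. Choose a piece $P\subseteq U$ whose top $x$ is as far from the root as possible. Let $y$ be the parent of $x$, or any neighbor of $x$ if $x$ is the root, and put $U'=U\setminus\{x,y\}$.

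We claim that every piece $Q\subseteq U'$ is separated from $P$. If $Q$ contained a descendant of $x$, then, being connected and avoiding $x$, it would lie strictly below $x$, contrary to the choice of $P$. So $Q$ avoids $x$, $y$ and all descendants of $x$. These vertices include $P$ and all its neighbors, which proves the claim. Thus $P$ can be added to any family of pairwise separated pieces in $U'$, and $b(U')\le b(U)-1$.

An extension sends $(x,y)$ to one of the $2e(G)\le6n$ ordered pairs of adjacent vertices of $G$. Once this pair is chosen, the extension is determined outside $U'$. By induction the number of extensions is at most
\[
6n\cdot c_{\abs{U'}}(6n)^{b(U')}\le c_u(6n)^{b(U)}.
\]

\textbf{Case 2:} \emph{The set $U$ contains no piece.}
Let $A$ be the vertex set of a component of $T[U]$, and let $N$ be the set of vertices outside $A$ with a neighbor in $A$. Then $N\cap U=\emptyset$, so every extension $\varphi$ agrees with $f$ on $N$. As $\varphi$ is injective, $f(N)$ consists of $\abs{N}$ vertices outside $\varphi(A)$. Since $T$ is a tree, the edges leaving $A$ have distinct ends in $N$, and so
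\[
\abs{N}=\sum_{v\in A}d(v)-2(\abs{A}-1)=2+\sum_{v\in A}(d(v)-2).
\]
Every term of the last sum is nonnegative, because $U$ contains no leaf of $T$.

We claim that no three extensions map $A$ to pairwise disjoint sets. Suppose that three do. If $\abs{N}\ge3$, then contracting each of the three images of $A$ gives, together with three vertices of $f(N)$, a $K_{3,3}$ minor in $G$. If $\abs{N}=2$, then $A$ is a path of vertices of degree two joining the two vertices of $N$, and $\abs{A}\le\ell-1$ since $A$ contains no piece. Two of the images of $A$, together with $f(N)$, then give a cycle of even length $2\abs{A}+2\le2\ell$. Both outcomes are impossible, and the claim follows.

Take a maximal family of extensions mapping $A$ to pairwise disjoint sets, and let $W$ be the union of these sets. By the claim, $\abs{W}\le2u$. By maximality, every extension sends some $v\in A$ to some $w\in W$. There are at most $2u^2$ pairs $(v,w)$. Since $b(U\setminus\{v\})=0$, induction shows that each pair accounts for at most $c_{u-1}$ extensions. Hence there are at most $2u^2c_{u-1}=c_u$ extensions in all.
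\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound was shown above. Every copy of $T$ is the image of an embedding, so the upper bound is Lemma~\ref{extend} with $U=V(T)$ and $f$ the empty map.
\end{proof}

\end{document}
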